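\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hit}{\mathbf{1}_{\top}}

\title{A Direct Proof of the Target-Charging Theorem \\ for Interactive Private Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Target Charging Technique} (TCT) of Cohen and Lyu bounds the privacy cost of an interaction by the number of responses that land in designated targets. We prove its main theorem by one induction and two one-variable inequalities. The proof uses no simulator, failure events, composition theorem or tail bound. It covers approximate-DP computations, gives both the linear and the square-root bound with a slightly smaller additive term, and extends in a few lines to computations with different privacy parameters.
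\end{abstract}

\section{Introduction}

An analyst runs an adaptively chosen sequence of differentially private algorithms~\cite{DMNS06} on a dataset $D$. Composition theorems~\cite{DRV10} charge for every one of these runs. The Sparse Vector Technique~\cite{DNRRV09,HR10} does much better for threshold tests on Lipschitz functions, where only positive answers are charged. Cohen and Lyu~\cite{CL23} obtained this saving for general private algorithms: each algorithm is submitted with a set of outcomes, its \emph{target}, and the cost is governed by the number $\tau$ of target hits. Their theorem~\cite[Theorem~B.4]{CL23} underlies their results on private testing, conditional release and one-shot top-$k$ selection, and TCT has since been applied to query release~\cite{PREM25,NT26} and heavy-node classification~\cite{BCXY26}.

The only proof of the general theorem that we know is the original one. It is organized around a \emph{hidden count}. A simulator reproduces the interaction while consulting the private data only occasionally. The number of consultations is stochastically dominated by a negative binomial variable, whose tail is controlled by a Chernoff bound. Runs with too many consultations are declared failures, basic or advanced composition is applied to the rest, and lemmas on simulation and on failure events transfer the result to the real algorithm. The one-hit variant in~\cite{BCXY26} specializes this simulation. We show that the hidden count is not needed: privacy loss can be offset against the \emph{observed} hits, one response at a time.

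Our ingredients have well-known precedents. Exponential moments of the privacy loss are the basis of the moments accountant and of concentrated and R\'enyi DP~\cite{ACG16,BS16,Mir17}, and inequality~\eqref{eq:loss} below is due to Bun and Steinke~\cite{BS16}. Shifting the privacy parameter by the loss of the first response is a standard step in the analysis of adaptive composition (see, e.g.,~\cite{ZDW22}). Games in which every leak carries a chance of a charge were analyzed in~\cite{GLMRT10,KMS21}. The closest work in technique is that of Cohen, Lyu, Nelson, Sarl\'os and Stemmer~\cite{CLNSS23}, who bound the R\'enyi divergence of a coin-flipping game with binary outcomes. Also close is the recent success-charged composition lemma of Eli\'a\v{s} et al.~\cite[Lemma~16]{EKK26}, which charges varying costs to the invocations that do not return $\bot$. Our contribution is the short route from these ideas to the full theorem, for arbitrary targets and with no loss in the constants.

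\section{Overview of Contributions}

We work in the general, approximate-DP setting of~\cite[Section~B]{CL23}. The interaction is described in Algorithm~\ref{algo:tct}, and its targets are of the following kind.

\begin{definition}[$q$-target~\cite{CL23}]\label{def:target}
Let $q\in(0,1]$, $\eps>0$ and $\delta\in[0,1)$. A set $\top$ of outcomes of an algorithm $\calA$ is a \emph{$q$-target with $(\eps,\delta)$} if every two neighboring datasets $D^0,D^1$ admit $p\in[0,1]$ and distributions $\bC,\bB^0,\bB^1,\bE^0,\bE^1$ such that $\bB^0\approx_\eps\bB^1$ and, for $b\in\{0,1\}$,
\[
\calA(D^b)\equiv(1-\delta)\bigl(p\,\bC+(1-p)\,\bB^b\bigr)+\delta\,\bE^b
\qquad\text{and}\qquad \bB^b(\top)\ge q .
\]
\end{definition}

\begin{algorithm2e}[h]
\small
\caption{Target Charging with Approximate DP~\cite{CL23}}\label{algo:tct}
\DontPrintSemicolon
\KwIn{Dataset $D$; integer hit budget $\tau$; budget $\tau_\delta\ge0$; parameters $\eps$ and $q$.}
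$C\gets0$, $C_\delta\gets0$\;
\While{$C<\tau$}{
  \textbf{Receive} a request $(\calA_i,\top_i,\delta_i)$, where $\top_i$ is a $q$-target of $\calA_i$ with $(\eps,\delta_i)$\;
  \lIf{$C_\delta+\delta_i>\tau_\delta$}{\textbf{Halt}}
  $C_\delta\gets C_\delta+\delta_i$\;
  \textbf{Publish} $y\gets\calA_i(D)$\;
  \lIf{$y\in\top_i$}{$C\gets C+1$}
}
\end{algorithm2e}

The final value of $C_\delta$ is random when the $\delta_i$ are chosen adaptively. Let $\Delta$ be any upper bound, valid on all datasets, on its expectation. One can always take $\Delta=\tau_\delta$, and one can take $\Delta=C_\delta$ when that value is not random.

\begin{theorem}[Privacy of Target-Charging]\label{thm:main}
For $\tau\ge1$ and $\alpha>0$, put
\[
r=(1+\alpha)\frac{\tau}{q},\qquad
\delta^*=e^{-(\alpha-\ln(1+\alpha))\tau}\ \le\ e^{-\frac{\alpha^2}{2(1+\alpha)}\tau}.
\]
The transcript of Algorithm~\ref{algo:tct} is
\begin{enumerate}
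\item[(i)] $\bigl(r\eps,\ \Delta+\delta^*\bigr)$-DP, and
\item[(ii)] $\bigl(\frac12r\eps^2+\eps\sqrt{2r\ln(1/\delta)},\ \Delta+\max\{\delta,\delta^*\}\bigr)$-DP for every $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

This is Theorem~B.4 of~\cite{CL23}, with $\max\{\delta,\delta^*\}$ replacing $\delta+\delta^*$ and with one misprint corrected. The statement there omits the factor $2$ under the square root, although the composition lemma applied in its proof has it. The statement without this factor is false, as we show in Section~\ref{sec:constant}.

The proof is in Section~\ref{sec:proof}. Its idea is to put a \emph{price} $\kappa$ on a hit. Let $\ell$ be the privacy loss of a draw from $\bB^0$, and suppose that the price covers $\lambda$ times the loss, in the sense that $\Ex\,e^{\lambda\ell-\kappa\hit}\le1$. Induction on the number of requests then shows that the interaction is $(x,\Delta+e^{\kappa\tau-\lambda x})$-DP for all $x$ simultaneously. Parts (i) and (ii) are two choices of $(\lambda,\kappa)$.

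\subsection{Mix-and-match TCT}

Cohen and Lyu anticipated that, when requests have their own adaptively chosen $\eps_i$ and $q_i$, the cost should be governed by the sum of $\eps_i/q_i$ over the hits, and they left the analysis open~\cite[Section~2 and Remark~B.6]{CL23}. With prices, it suffices to scale the price of each request (Section~\ref{sec:mix}).

\begin{corollary}[Varied parameters]\label{cor:mix}
Fix $W,c,\alpha>0$. Modify Algorithm~\ref{algo:tct} so that $\top_i$ is a $q_i$-target with $(\eps_i,\delta_i)$ and has a cost $c_i\le c$. In place of counting hits, halt before answering any request for which $c_i$ plus the total cost of the earlier hits exceeds $W$. Let $\delta^*=e^{-(\alpha-\ln(1+\alpha))W/c}$.
\begin{enumerate}
\item[(i)] With costs $c_i=\eps_i/q_i$, the transcript is $\bigl((1+\alpha)W,\ \Delta+\delta^*\bigr)$-DP.
\item[(ii)] With costs $c_i=\eps_i^2/q_i$, for every $\delta\in(0,1)$ the transcript is
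\[
\Bigl(\tfrac12(1+\alpha)W+\sqrt{2(1+\alpha)W\ln(1/\delta)},\ \Delta+\max\{\delta,\delta^*\}\Bigr)\text{-DP}.
\]
\end{enumerate}
\end{corollary}

For targets consisting of all outcomes other than $\bot$, a bound of this kind is given by the lemma of~\cite{EKK26} mentioned above, and we claim no priority for that case.

\subsection*{Conclusion}
The target-charging theorem reduces to an inequality about a single response. Analyzing a new kind of request therefore amounts to finding a price for which this inequality holds.

\appendix

\section{Preliminaries}

\paragraph*{Notation.}
Fix an analyst and an ordered pair $D^0,D^1$ of neighboring datasets. Let $\Pr_b$ and $\Ex_b$ refer to the interaction on $D^b$. The transcript is $(x,\eta)$-DP if $\Pr_0[S]\le e^x\Pr_1[S]+\eta$ for every such pair and every event $S$. Analysts and algorithms are assumed to be measurable, as usual.

The relation $\bB^0\approx_\eps\bB^1$ means that $e^{-\eps}\bB^1(S)\le\bB^0(S)\le e^\eps\bB^1(S)$ for all $S$. For each request, take a decomposition as in Definition~\ref{def:target}, let $\hit$ be the indicator of its target, and let $\ell=\ln(d\bB^0/d\bB^1)$. For discrete outcomes, $\ell(y)=\ln(\bB^0(y)/\bB^1(y))$. We may take $|\ell|\le\eps$ everywhere, and for bounded $f$ we have
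\begin{equation}\label{eq:change}
\Ex_{\bB^0}\bigl[e^{-\ell}f\bigr]=\Ex_{\bB^1}[f].
\end{equation}

\section{Analysis of Target Charging}\label{sec:proof}

\begin{lemma}[Pricing a hit]\label{lem:price}
Let $\lambda,\kappa\ge0$, and suppose that every permitted request satisfies
\begin{equation}\label{eq:price}
\Ex_{\bB^0}\,e^{\lambda\ell-\kappa\hit}\le1 .
\end{equation}
Then for every $\tau\ge0$, every event $S$ and every real $x$,
\begin{equation}\label{eq:claim}
\Pr\nolimits_0[S]\ \le\ e^x\Pr\nolimits_1[S]+\Ex_0[C_\delta]+e^{\kappa\tau-\lambda x}.
\end{equation}
\end{lemma}

\begin{proof}
We treat deterministic analysts that make at most $n$ requests, by induction on $n$, for all $\tau,\tau_\delta,S,x$ at once. Write $\Phi=e^{\kappa\tau-\lambda x}$.

Suppose that no request is answered, as happens when $n=0$ or $\tau=0$. Then $\Pr_0[S]=\Pr_1[S]\le1$, and \eqref{eq:claim} holds because $e^x\ge1$ if $x\ge0$ and $\Phi\ge1$ if $x\le0$.

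Otherwise, let $(\calA,\top,\delta_1)$ be the first request. What follows a response $y$ is a run of the same algorithm with at most $n-1$ requests and with budgets $\tau-\hit(y)$ and $\tau_\delta-\delta_1$. Let $u(y)$ and $v(y)$ be the probabilities that this run completes the transcript to one in $S$, on $D^0$ and on $D^1$ respectively. Let $d(y)\ge0$ be the expected amount that it adds to $C_\delta$ on $D^0$. For any real $z$, the induction hypothesis at $x-z$ gives
\[
u(y)\ \le\ e^x e^{-z}\,v(y)+d(y)+\Phi\,e^{\lambda z-\kappa\hit(y)} .
\]
Take $z=0$ and average over $\bC$. Then take $z=\ell(y)$ and average over $\bB^0$, using \eqref{eq:change} and \eqref{eq:price}. Together with a trivial third bound, we get
\begin{align*}
\Ex_{\bC}\,u&\le e^x\,\Ex_{\bC}\,v+\Ex_{\bC}\,d+\Phi,\\
\Ex_{\bB^0}u&\le e^x\,\Ex_{\bB^1}v+\Ex_{\bB^0}d+\Phi,\\
\Ex_{\bE^0}u&\le e^x\,\Ex_{\bE^1}v+\Ex_{\bE^0}d+\Phi+1 .
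\end{align*}
Add these with the weights $(1-\delta_1)p$, $(1-\delta_1)(1-p)$ and $\delta_1$. The sum is \eqref{eq:claim}, since $\Ex_0[C_\delta]=\delta_1+\Ex_{\calA(D^0)}d$.

For a randomized analyst, fix its coins and average \eqref{eq:claim} over them. For an unbounded interaction, stopping the analyst after $n$ requests can only decrease $C_\delta$. So \eqref{eq:claim} holds for every event determined by finitely many rounds, and hence for all events by the monotone class theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:price}, for each part it suffices to find $(\lambda,\kappa)$ that satisfies \eqref{eq:price} and makes $e^{\kappa\tau-\lambda x}$ small enough at the claimed privacy parameter $x$. All expectations below are over $\bB^0$.

Let $\gamma=\ln(1+\alpha)$ and $\beta=q\alpha/(1+\alpha)$, so that $\gamma\tau-\beta r=\ln\delta^*$. The stated bound on $\delta^*$ holds because $\alpha-\gamma=\int_0^\alpha\frac{t}{1+t}\,dt\ge\frac{\alpha^2}{2(1+\alpha)}$. Since $\bB^0(\top)\ge q$,
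\begin{equation}\label{eq:hit}
\Ex\,e^{-\gamma\hit}\ \le\ 1-q(1-e^{-\gamma})\ =\ 1-\beta\ \le\ e^{-\beta}.
\end{equation}

\medskip\noindent\textbf{Part (i).}
Take $(\lambda,\kappa)=(\beta/\eps,\gamma)$. Then $\lambda\ell\le\beta$, so \eqref{eq:hit} gives \eqref{eq:price}. At $x=r\eps$ we have $\kappa\tau-\lambda x=\gamma\tau-\beta r=\ln\delta^*$.

\medskip\noindent\textbf{Part (ii).}
Let $\mu=\sqrt{2\ln(1/\delta)/(r\eps^2)}$ and $\psi=\frac12\mu(\mu+1)\eps^2$. The claimed privacy parameter is $x=(\mu+\frac12)r\eps^2$, so $\psi r-\mu x=-\frac12\mu^2r\eps^2=\ln\delta$.

The variable $e^{-\ell}$ lies in $[e^{-\eps},e^\eps]$ and has mean $1$ by \eqref{eq:change}. Bounding the convex function $t^{-\mu}$ by its chord on this interval, and using $\tanh t\le t$ for $t\ge0$, we obtain
\begin{equation}\label{eq:loss}
\Ex\,e^{\mu\ell}\ \le\ \frac{e^{(\mu+1)\eps}+e^{-\mu\eps}}{e^\eps+1}
\ =\ \exp\int_{\eps/2}^{(\mu+1/2)\eps}\tanh t\,dt\ \le\ e^{\psi}.
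\end{equation}
Choose $w\in(0,1)$ with $w\psi=(1-w)\beta$, and take $(\lambda,\kappa)=(w\mu,(1-w)\gamma)$. Then
\[
\lambda\ell-\kappa\hit\ =\ w\,(\mu\ell-\psi)+(1-w)\,(\beta-\gamma\hit).
\]
By \eqref{eq:loss} and \eqref{eq:hit}, the exponentials of the two expressions $\mu\ell-\psi$ and $\beta-\gamma\hit$ each have mean at most $1$. Convexity of $\exp$ therefore gives \eqref{eq:price}. Finally,
\[
\kappa\tau-\lambda x\ =\ w\,(\psi r-\mu x)+(1-w)\,(\gamma\tau-\beta r)
\ =\ w\ln\delta+(1-w)\ln\delta^*\ \le\ \ln\max\{\delta,\delta^*\}.\qedhere
\]
\end{proof}

\begin{remark}[Number of target hits]
To reach a prescribed $\delta^*$, it suffices that $\tau\ge\ln(1/\delta^*)/(\alpha-\ln(1+\alpha))$. This equals the sharper (``raw Chernoff'') of the two thresholds in~\cite[Remark~B.5]{CL23}.
\end{remark}

\section{Analysis of Mix-and-Match TCT}\label{sec:mix}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
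Measure costs in units of $c$. The budget is then the real number $\tau=W/c$, and a hit on request $i$ consumes $s=c_i/c\in(0,1]$ of it. The halting rule keeps the remaining budget nonnegative, so Lemma~\ref{lem:price} and its proof hold with $s\hit$ in place of $\hit$.

Define $r,\gamma,\beta,\mu,\psi,w,\lambda,\kappa$ as in the proof of Theorem~\ref{thm:main}, with $q=1$, and with $\eps=c$ in part (i) and $\eps=\sqrt c$ in part (ii). The values of $x$ and $\kappa\tau-\lambda x$ computed there give the claimed parameters. It remains to check \eqref{eq:price} for request $i$.

Let $\sigma=q_is$. Concavity gives $1-e^{-\gamma s}\ge s(1-e^{-\gamma})=s\beta$, so
\[
\Ex\,e^{-\gamma s\hit}\le1-\sigma\beta\le e^{-\sigma\beta}.
\]
In part (i), $\eps_i=\sigma\eps$, so $\lambda\ell\le\sigma\beta$ and \eqref{eq:price} follows. In part (ii), $\eps_i^2=\sigma\eps^2$, so \eqref{eq:loss} applied with $\eps_i$ gives $\Ex\,e^{\mu\ell}\le e^{\sigma\psi}$. Since
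\[
\lambda\ell-\kappa s\hit=w\,(\mu\ell-\sigma\psi)+(1-w)\,(\sigma\beta-\gamma s\hit),
\]
convexity again gives \eqref{eq:price}.
\end{proof}

\section{The Constant in the Square-Root Bound}\label{sec:constant}

We show that the parameters printed in~\cite[Theorem~B.4]{CL23}, namely $x=\frac12r\eps^2+\eps\sqrt{r\log(1/\delta)}$ with additive term $\delta+C_\delta+\delta^*$, are not valid in general.

Let every request be $\eps$-DP randomized response on a bit that differs between $D^0$ and $D^1$, with all outcomes in the target. Then $q=1$ and $C_\delta=0$. Fix $\delta$, set $\eps=\tau^{-1/2}$ and $\alpha=\tau^{-1/4}$, and let $\tau\to\infty$. Then $e^{-\alpha^2\tau/(2(1+\alpha))}\to0$ and $x\to\frac12+\sqrt{\log(1/\delta)}$.

On $D^0$, the privacy loss $\Lambda$ of the transcript is a sum of $\tau$ independent $\pm\eps$ variables, each with mean $\eps\tanh(\eps/2)$. It therefore converges in distribution to $N(\frac12,1)$. For the event $S=\{\Lambda>x+1\}$,
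\[
\Pr\nolimits_0[S]-e^x\Pr\nolimits_1[S]\ \ge\ (1-e^{-1})\Pr\nolimits_0[S]\ \longrightarrow\ (1-e^{-1})\Pr\Bigl[N(0,1)>1+\sqrt{\log(1/\delta)}\Bigr].
\]
As $\delta\to0$, this limit is $\delta^{1/2+o(1)}$ if $\log$ is the natural logarithm, and $\delta^{1/(2\ln2)+o(1)}$ if it is to base $2$. In both cases it exceeds $\delta$ for small $\delta$, so the printed bound fails for large $\tau$.

\end{document}
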